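\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\B{{\mathcal B}}
\def\U{{\mathcal U}}
\def\V{{\mathcal V}}
\def\X{{\mathcal X}}
\def\ord{\operatorname{ord}}
\def\Pic{\operatorname{Pic}}
\def\dv{\operatorname{div}}
\def\sep{\operatorname{sep}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Separable linear series and Brill-Noether theory]{Separable linear series, Frobenius descent, and the failure of the ramified Brill-Noether theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $p$, the Brill-Noether theorem with imposed ramification fails because of inseparable linear series, and Osserman showed that for pencils it becomes true once these are discarded. We show that this is special to pencils. In every positive characteristic, every genus and every dimension $r\geq 2$, separable linear series on general marked curves exceed their expected dimension by arbitrarily large amounts. More seriously, in every positive characteristic and every positive genus, general marked curves carry separable linear series with negative Brill-Noether number. For large $p$ these may be taken of fixed dimension and everywhere tamely ramified. We also compute the dimension of the space of rational functions with a given different.
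\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed field $k$. Fix distinct points $P_1,\dots,P_n$ and sequences $0\leq a^i_0<\dots<a^i_r\leq d$. The linear series of dimension $r$ and degree $d$ with vanishing sequence at least $a^i$ at each $P_i$ have expected dimension
\[
\rho=(r+1)(d-r)-rg-\sum_{i,j}(a^i_j-j).
\]
In characteristic $0$, Eisenbud and Harris \cite[Thm.\ 4.5]{e-h} proved that on a general marked curve every component has dimension $\rho$. In particular, there are no such series when $\rho<0$.

In characteristic $p$ this remains true for $n\leq 2$ \cite{os3}, but the Frobenius map of $\P^1$ violates it for $n=3$. The natural remedy is to keep only the {\bf separable} series, those whose vanishing sequence at a general point is $0,\dots,r$; these are the classical series of \cite{s-v}. We denote the resulting open subscheme by $G^{\sep}$. Using the deformation theory of covers, Osserman \cite[Thm.\ 1.2]{os1} proved that for $r=1$ the remedy works completely: on a general marked curve, $G^{\sep}$ is pure of dimension $\rho$ for every $n$, even with wild ramification. Wild sequences and criteria for the expected dimension in the case $r>1$ were later studied by Challenor \cite{ch}.

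We show that neither the non-existence statement nor the dimension statement extends to higher $r$. In genus $0$, the Pl\"ucker formula shows that $G^{\sep}$ is empty when $\rho<0$. Our main result is that this fails in every other genus.

\begin{thm}\label{exist}
Let $C$ have genus $g\geq 1$, in characteristic $p>0$. Suppose that either
\begin{enumerate}
\item[(i)] $r=p$; or
\item[(ii)] $71\leq r<p/2$, and $C$ is ordinary.
\end{enumerate}
Then there are $d$, $n$ and $a^1,\dots,a^n$ with $\rho<0$ such that $G^{\sep}$ is non-empty for general $P_1,\dots,P_n$. In case (i) one can take $\rho\leq-(p-1)g$. In case (ii) one can take $\rho=-rg$, with a series whose vanishing orders at every point of $C$ are distinct modulo $p$.
\end{thm}

A general curve is ordinary, so in each characteristic the theorem applies to it for some $r\leq 139$. In case (ii), neither of the usual pathologies is present: every subseries is separable, and the Wronskian vanishes at each point to exactly the order it would in characteristic $0$.

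The dimension statement fails as soon as one leaves the case of pencils.

\begin{thm}\label{excess}
Let $C$ be any smooth projective curve in characteristic $p>0$, and fix $r\geq 2$ and $s>0$. Then there are $d$, $n$ and $a^1,\dots,a^n$ such that for general $P_1,\dots,P_n$, the space $G^{\sep}$ has a component of dimension at least $\rho+s$.
\end{thm}

Thus, for any given $p$, $g$ and $r\geq1$, the ramified Brill-Noether theorem for separable series holds if and only if $r=1$.

These results come from changing a linear series by matrices of $p$th powers without changing its Wronskian. The same operation accounts for the families of wildly ramified rational functions, whose dimension is left open at the end of \cite{os1}.

\begin{thm}\label{wild}
Let $R=\sum_P\delta_PP$ be an effective divisor on $C$, and suppose $r<p$. The separable linear series of dimension $r$ with Wronskian divisor $R$ form a space of dimension at most $r\sum_P\lfloor\delta_P/p\rfloor$. The space of separable maps $\P^1\to\P^1$ with different $R$, modulo automorphism of the image, is either empty or pure of dimension $\sum_P\lfloor\delta_P/p\rfloor$.
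\end{thm}

Eberhart \cite{eb} conjectured that this last space, when non-empty, has positive dimension exactly when some $\delta_P\geq p$, and proved several cases. Functions with a single critical point were treated by Faber \cite{fa}.

Several of our tools have earlier sources. Modifying a pencil by inseparable functions is an idea of Osserman \cite[\S\S 5--6]{os2}. Case (i) of Theorem \ref{exist} uses a variant of Raynaud's bundle of exact differentials \cite{ra}. The spaces constructed in Section \ref{s-descent} are a concrete form of dormant opers of higher level, as studied by Wakabayashi \cite{wa}, although we need none of that theory. The finiteness step in Theorem \ref{wild} is a version of the finiteness of dormant opers, due to Mochizuki in rank two and to Joshi and Pauly \cite{j-p}.

Throughout, $K=k(C)$. For $q$ a power of $p$, we write $C_q$ for the curve with function field $K^q$, and identify its points with those of $C$ by the Frobenius map $F:C\to C_q$. We recall from \cite{s-v} that for $r<p$, a series is separable if and only if a basis is linearly independent over $K^p$. Its Wronskian then has degree $(r+1)d+r(r+1)(g-1)$, and vanishes to order $\sum_j(a_j-j)$ at any point where the vanishing orders $a_j$ are distinct modulo $p$. Our statements concern constructible sets, so we may enlarge $k$, and take ``general'' to mean generic over a field of definition of all previous choices.

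\section{Excess Dimension}

We begin with Theorem \ref{excess}, which is elementary, and which exhibits the extra parameters used later to prove Theorem \ref{exist}. In this section $O(1)$ denotes a quantity bounded independently of the large integer $\kappa$.

\begin{proof}[Proof of Theorem \ref{excess}, $r=2$ case]
First suppose that $p$ is odd. Put $(q,e)=(p,2)$ if $p\geq5$, and $(q,e)=(9,4)$ if $p=3$, so that $2e<q$. Set
\[
D=q\kappa+1,\qquad n=\lfloor (D-\kappa-g-1)/(e-1)\rfloor,
\]
and choose general points $P_0,\dots,P_n$. Let $H$ be the space of $f\in H^0(\O(DP_0))$ with $\ord_{P_i}(f-f(P_i))\geq e$ for all $i\geq1$. Then $\dim H\geq\kappa+2$.

Every $p$th power in $H$ is a $q$th power. Indeed, if $p=3$ and $y^3\in H$, then $dy$ lies in a fixed space of dimension at most $2\kappa+g$, and vanishes at $n=8\kappa/3+O(1)$ general points, so $dy=0$. The $q$th powers in $H$ have dimension at most $\kappa+1$, so we may choose $f\in H$ with $df\neq0$. Consider the subspaces
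\begin{equation}\label{nets}
\langle 1,\ f+a^q,\ f^2+b^qf+c^q\rangle\subset H^0(\O(2DP_0)),
\end{equation}
where $a,b\in H^0(\O(\kappa P_0))$ and $c\in H^0(\O(2\kappa P_0))$. They are separable, having the same $K^p$-span as $1,f,f^2$. They have vanishing at least $(0,D,2D)$ at $P_0$. At each other $P_i$ they agree with $\langle1,f,f^2\rangle$ modulo the $q$th power of the maximal ideal, and so have vanishing at least $(0,e,2e)$. For these conditions,
\[
\rho=3\bigl(D-1-n(e-1)\bigr)-2g=3\kappa+O(1).
\]
Since $1,f,f^2$ are independent over $K^q$, the space \eqref{nets} determines $(a,b,c)$ up to three constants. The family therefore has dimension $4\kappa+O(1)$.

If $p=2$, fix a non-square $y\in H^0(\O(mP_0))$, where $m=2g+1$, and put $D=2\kappa+1$ and $n=\kappa-g$. The $f\in H^0(\O(DP_0))$ with $df$ vanishing at $P_1,\dots,P_n$ form a space of dimension at least $\kappa+2$, whose general member is not a square. The series $\langle1,y^2,f\rangle$ of degree $D$ is then separable, with vanishing at least $(0,D-2m,D)$ at $P_0$ and $(0,2,3)$ at the other $P_i$. These series move in a family of dimension at least $\kappa-1$, while $\rho=2m-2$.
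\end{proof}

\begin{proof}[Proof of Theorem \ref{excess}, $r>2$ case]
We pass from $r$ to $r+1$. Take a family of separable series $(L,V)$ of degree $d$, satisfying conditions $a^i$ at $n$ general points $P_i$. Choose another general point $T$ and an integer $z\gg0$. Let $H\subset H^0(L(zT))$ consist of the sections which agree at each $P_i$ with some element of $V$, modulo the $(d+1)$st power of the maximal ideal. Then
\[
\dim\P(H/V)=d+z-g-(r+1)-n(d-r).
\]
For general $w\in H$, the series $V'=V+\langle w\rangle$ is separable, because the jet of $w$ to order $r+1$ at a further general point is arbitrary. It has vanishing at least $(a^i_0,\dots,a^i_r,d+1)$ at $P_i$, and $(0,z,\dots,z+r)$ at $T$. It also determines $V=V'\cap H^0(L)$. Thus the dimension of the family grows by $\dim\P(H/V)$. Substituting the new conditions into the definition of $\rho$, we find that $\rho$ grows by the same amount.
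\end{proof}

\begin{ex}
In characteristic $5$, let $f=x^3-3x$. For every $t$, the separable series $\langle1,f,f^2+tx^5\rangle$ of degree $6$ on $\P^1$ has vanishing $(0,2,4)$ at $\pm1$ and $(0,3,6)$ at $\infty$. Here $\rho=0$.
\end{ex}

\section{Deformation Theory}

We will obtain our linear series as the sections of a trivial vector bundle on some $C_q$. In this section we prove two lemmas which allow us to keep a bundle trivial, up to twist, while points move into general position.

Both use the following standard fact. Let $X$ be a curve and $N$ an integer prime to $p$. The stack of $\mathrm{PGL}_N$-bundles on $X$ is smooth, and the trivial bundle defines a smooth locally closed substack with normal space $H^1(\O_X)\otimes\mathfrak{sl}_N$. Suppose that $S\to S'$ is a smooth map of smooth varieties, and that $S$ parametrizes vector bundles of rank $N$ on $X$. Let $S_0\subset S$ be the locus of bundles of the form $A^{\oplus N}$, with $A$ a line bundle. If at some point of $S_0$ the Kodaira-Spencer map is surjective on the tangent space to the fiber of $S\to S'$, then $S_0\to S'$ is smooth there, and hence dominant.

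For disjoint reduced divisors $P,Q$ on $C$, let $\B(P,Q)\subset F_*\Omega_C(2Q-P)$ be the sheaf on $C_p$ of locally exact differentials. It is the kernel of the surjective Cartier operator to $\Omega_{C_p}(Q)$. These sheaves therefore form a family of vector bundles of rank $p-1$, with
\[
\deg\B(P,Q)=(p-1)(g-1)+\deg Q-\deg P.
\]
In a local coordinate $x$, a basis is given by the forms $x^jdx$, where $j$ runs through
\begin{equation}\label{orders}
(0,\dots,p-2),\qquad(1,\dots,p-2,p),\qquad(-2,0,\dots,p-3)
\end{equation}
at points outside $P+Q$, in $P$, and in $Q$ respectively. For $p=2$ these lists are $(0)$, $(2)$ and $(-2)$.

\begin{lem}\label{exact}
Suppose $g\geq1$, and let $a$ be sufficiently large. Put $\nu=(p-1)^2g$ and $b=\nu+(p-1)(g-1+a)$. For a general pair $(P,A)$, with $P$ effective of degree $b$ and $A\in\Pic^{-a}(C_p)$, there is a reduced divisor $Q$ of degree $\nu$, disjoint from $P$, such that $\B(P,Q)\cong A^{\oplus(p-1)}$.
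\end{lem}

\begin{proof}
We first construct one such bundle. Choose $Q=Q_1+\dots+Q_\nu$ and a line bundle of large degree on $C$. Take sections $w_1,\dots,w_{p-1}$ whose jets modulo $x^p$ at each $Q_l$ form a prescribed basis of $\langle1,x^2,\dots,x^{p-1}\rangle$, and which are otherwise general. Let $W$ be their span. At any given point outside $Q$, ramification of weight at least two has codimension at least two. So outside $Q$, the series $W$ has only ramification of weight one, along a reduced divisor $P$.

The $K^p$-span of $W$ is a hyperplane. As the Cartier pairing is perfect, multiplication by a suitable rational section identifies $W$ with a space of exact differentials. At each point, the orders of these differentials form a translate of the corresponding list \eqref{orders}. Both lists omit exactly the class $-1$ modulo $p$, so the translation is by a multiple of $p$. Hence $\B(P,Q)\cong W\otimes A$ for some line bundle $A$ on $C_p$. Raising the degree of $W$ by one raises $\deg P$ by $p-1$, so every sufficiently negative degree of $A$ occurs.

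Now move $Q_l$ from $x=0$ to $x=\epsilon$, where $\epsilon^2=0$. The generator $d(x^{-1})$ becomes $d(x^{-1})+\epsilon\,d(x^{-2})$, and the other generators are unchanged. For $p$ odd, the Kodaira-Spencer class is thus the principal part $\tau_l/x^p$, where $\tau_l$ sends $d(x^{-1})$ to $-2x^{p-3}dx$ and kills the other generators. As an endomorphism of $W$, it kills the sections vanishing at $Q_l$, and sends a section $1+\cdots$ to twice the section $x^{p-1}+\cdots$. By our choice of jets, we can make $\tau_l$ any nilpotent matrix of rank one. For $p=2$ we put $\tau_l=0$.

Recording also the change in $\O_C(Q)$, we obtain a map
\begin{equation}\label{ks}
\bigoplus_lT_{Q_l}C\longrightarrow\bigl(H^1(\O_{C_p})\otimes\mathfrak{sl}_{p-1}\bigr)\oplus H^1(\O_C)
\end{equation}
between spaces of dimension $\nu$. Up to signs, its dual is
\[
(\theta,\eta)\longmapsto\bigl(\operatorname{tr}(\theta(Q_l)\tau_l)+\eta(Q_l)\bigr)_l .
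\]
The nilpotent matrices of rank one form a cone spanning $\mathfrak{sl}_{p-1}$. We can therefore choose the pairs $(Q_l,\tau_l)$ one at a time so that each imposes a new condition on $(\theta,\eta)$. Then \eqref{ks} is an isomorphism.

It follows that the locus where $\B(P,Q)$ is a twist of the trivial bundle dominates the space of pairs $(P,\O_C(Q))$. Since $A^{p-1}\cong\det\B(0,0)\otimes\O_{C_p}(Q-P)$, it also dominates the space of pairs $(P,A)$.
\end{proof}

Next, let $E$ be a vector bundle on a curve $X$. Given distinct points $x_1,\dots,x_m$ and non-zero functionals $\lambda_i$ on the fibers $E|_{x_i}$, write $E(\lambda)\subset E$ for the subsheaf of sections killed by all the $\lambda_i$. The following lemma says that we can make $E(\lambda)$ a twist of the trivial bundle while controlling only half of each functional.

\begin{lem}\label{hecke}
Let $X$ have genus $g\geq1$, let $N\geq2$ be prime to $p$, and put $h=\lfloor N/2\rfloor$ and $m=8gN$. Let $E_1\subset\dots\subset E_N=E$ be a complete flag of vector bundles on $X$, with successive quotients of degree $0$. Then for general $x_1,\dots,x_m$, general functionals $\mu_i$ on $E_h|_{x_i}$ extend to functionals $\lambda_i$ on $E|_{x_i}$ such that $E(\lambda)\cong A^{\oplus N}$ for some line bundle $A$.

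Moreover, the generality required of the $\mu_i$ is ensured by the non-vanishing of a non-zero polynomial in their coordinates, with coefficients in $k(X^m)$, whose degree is at most an integer $B$ depending only on $p,g,N$.
\end{lem}

\begin{proof}
Fix $A$ of degree $-8g$. Sections of $E\otimes A^{-1}$ may be prescribed arbitrarily on any divisor of degree at most $6g+1$. In particular, the determinant of a general map $\Phi:A^{\oplus N}\to E$ has $m$ simple zeros $x_i$. Then $\Phi$ identifies $A^{\oplus N}$ with $E(\lambda)$, where $\lambda_i$ kills the image of $\Phi(x_i)$.

Let $v_i\in k^N$ span the kernel of $\Phi(x_i)$, and let $\pi:E\to E/E_h$ be the projection. Suppose we change $\lambda_i$ to first order by a functional $\psi$ vanishing on $E_h$. The Kodaira-Spencer class is a non-zero multiple of the principal part $v_i\otimes(\psi\circ\Phi(x_i))/t$, where $t$ is a coordinate at $x_i$. By Serre duality, it suffices to prove the following for general $\Phi$:
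\begin{quote}
$(*)$ If an $N\times N$ matrix $\theta$ of regular differentials satisfies $\pi\Phi(x_i)\theta(x_i)v_i=0$ at all simple zeros $x_i$ of $\det\Phi$, then $\theta$ is a scalar matrix.
\end{quote}
Simple zeros persist under deformation, so $(*)$ is an open condition, and we need only one example.

Let $u_1,\dots,u_N$ be the standard basis of $k^N$, and let $u_0$ be their sum. Choose disjoint sets $\Sigma_0,\dots,\Sigma_N$ of $2g$ general points each. Consider the linear space of those $\Phi$ for which $\Phi u_c$ vanishes on $\Sigma_c$ for every $c$. Within this space, for any one $c$, we may prescribe $\Phi$ on $\Sigma_c$ subject only to $\Phi u_c=0$, and prescribe its derivative at one point of $\Sigma_c$. Indeed, this only requires specifying the $j$th column on $\Sigma_c\cup\Sigma_j\cup\Sigma_0$, with one point doubled. So for a general member, each point of $\Sigma_c$ is a simple zero of $\det\Phi$, with kernel spanned by $u_c$.

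Write $k^N/\langle u_c\rangle=U'\oplus U''$, with both summands of dimension at most $N-h$. We can make $\pi\Phi$ injective on $U'$ and zero on $U''$ at $g$ points of $\Sigma_c$, and the reverse at the other $g$. A regular differential vanishing at $g$ general points is zero, so for this choice, applying $\pi\Phi$ along $\Sigma_c$ is injective on $H^0(\Omega_X)\otimes k^N/\langle u_c\rangle$. The same then holds for all $c$ for a general member of our linear space. For such a member, any $\theta$ as in $(*)$ has all of $u_0,\dots,u_N$ as eigenvectors, and so is scalar. This proves the first assertion.

For the second, the curves $X$ together with their flags $E_\bullet$ form a bounded family. Over a parameter scheme of finite type, the tuples $(x_i,\mu_i)$ for which the conclusion fails form a constructible set which is dense in no fiber. Noetherian induction gives the uniform bound $B$.
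\end{proof}

\section{Frobenius Descent}\label{s-descent}

In this section $C$ is ordinary of genus $g\geq1$, and $1\leq r<p/2$. We put $N=r+1$, and take $B\geq1$ as in Lemma \ref{hecke}.

The plan for case (ii) of Theorem \ref{exist} is as follows. We find a function $f$ for which, modulo $p$, the divisor of $df$ has only $2g$ points which are not general. A tame series inside the $K^p$-span of $1,f,\dots,f^r$ will then have negative $\rho$, provided it acquires new ramification only at general points. In this section we construct a $K^q$-subspace, for large $q$, with the right behavior at every point. In the next, we use the parameters seen in \eqref{nets} to pass from $K^q$ to $k$.

\begin{lem}\label{form}
Let $P_0$ be a general point, and put $D=gp+1$. There exist $f\in K$, a divisor $Z$ of degree $0$, and a reduced divisor $R$ of degree $D+2g-1$ not containing $P_0$, such that
\[
\dv(df)=R-(D+1)P_0-pZ.
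\]
We may arrange that over a field of definition of $(C,P_0)$, the class of $Z$ is generic, and some $D-1$ of the points of $R$ are independent generic points.
\end{lem}

\begin{proof}
For $M\in\Pic^0(C_p)$, the canonical connection on $F^*M$ identifies
\[
F_*\bigl((F^*M)(DP_0)\bigr)\big/M(gP_0)
\]
with the sheaf of locally exact $F^*M$-valued differentials having a pole of order at most $D+1$ at $P_0$. This sheaf has Euler characteristic $D-g$. Over a dense open subset of $\Pic^0(C_p)$, the pairs $(M,\omega)$, with $\omega$ a non-zero section up to scalar, thus form an irreducible variety of dimension at least $D-1$. Take a general pair.

Since $(F^*M)(DP_0)$ separates $2$-jets and $p$ is odd, $\omega$ has a pole of order exactly $D+1$, and its divisor of zeros $R$ is reduced. The divisor $R$ determines $F^*M$, and hence determines $(M,\omega)$ up to finitely many choices. So at least $D-1$ of its points are independent. Finally, write $M=\O_{C_p}(Z)$, so that $\omega$ becomes an exact rational differential $df$.
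\end{proof}

Put $e_x=2$ for $x\in R$, put $e_{P_0}=-D$, and put $e_x=1$ at all other points. Choose two further general points $T,T'$. We will impose the orders
\[
o_j(T)=j+pw_j,\qquad o_j(T')=j-pw_j,\qquad o_j(x)=je_x\quad(x\neq T,T'),
\]
for $0\leq j\leq r$. Here $0<w_0<\dots<w_r$ are integers chosen so that
\begin{equation}\label{sparse}
o_{j+1}(T)>B\,o_j(T).
\end{equation}
Fix a power $q'$ of $p$ greater than both $B\,o_r(T)$ and $rD$, and put $q=pq'$. At each point, the $o_j(x)$ are distinct modulo $p$, and any two differ by less than $q$.

Let $\U_j$ be the $K^p$-span of $1,f,\dots,f^j$, with $\U_{-1}=0$. Put $Z_j=jZ+w_j(T-T')$. We write $Z(x)$ for the coefficient of $x$ in a divisor $Z$. If $\ord_xa=Z(x)$, then $d(a^pf)$ has order $e_x-1$ at $x$, so some $\varphi=a^pf+b^p$ has order $e_x$. Considering $(u/a^j)^p\varphi^j$, we see that
\begin{equation}\label{local}
\text{if }\ord_xu=Z_j(x),\text{ then }u^pf^j+\U_{j-1}\text{ has an element of order }o_j(x)\text{ at }x.
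\end{equation}

As $\Pic^0(C)$ is divisible, we can choose $u_j\in K^*$ and divisors $Y_j$ of degree $0$ with $\dv(u_j)=Z_j-q'Y_j$. Choose $\gamma_{j,x}\in K^*$ of order $Y_j(x)$ at $x$, taking $\gamma_{j,x}=1$ when $Y_j(x)=0$.

For $l<j$, define the divisor
\[
\Delta_{lj}=(j-l)gP_0-(w_j-w_l+1)T+(w_j-w_l-1)T',
\]
of degree $(j-l)g-2$. It is chosen so that for $\beta\in K$ we have
\begin{equation}\label{higher}
\ord_x(\beta^p)+o_l(x)>o_j(x)\quad\text{if}\quad
\begin{cases}
\ord_x\beta\geq-\Delta_{lj}(x),&x\in\{P_0,T,T'\},\\
\ord_x\beta\geq1,&\text{otherwise.}
\end{cases}
\end{equation}
The second case uses $2r<p$.

\begin{lem}\label{frob}
For $l<j$ and $Y=Y_j-Y_l$, the $q'$th power map
\[
H^1(C,\O(Y-T))\longrightarrow H^1(C,\O(q'Y+\Delta_{lj}))
\]
is surjective.
\end{lem}

\begin{proof}
The map is defined because $\Delta_{lj}+q'T\geq0$. Surjectivity is equivalent to the vanishing of $H^1$ of the cokernel of the injection $\O_{C_{q'}}(Y-T)\to F_*\O_C(q'Y+\Delta_{lj})$. This is an open condition on $(Y,T,T')\in\Pic^0(C)\times C^2$.

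It holds for $Y=0$ and $T=T'=P_0$. There the map is an iterate of Frobenius on $H^1(\O(-P_0))=H^1(\O)$, which is bijective because $C$ is ordinary, followed by the surjection onto $H^1(\O(((j-l)g-2)P_0))$. Our triple is generic, since $q'Y\sim(j-l)Z+(w_j-w_l)(T-T')$ and $(Z,T,T')$ is generic. So the condition holds for it as well.
\end{proof}

\begin{prop}\label{descent}
There are $G_j\in u_j^pf^j+\U_{j-1}$, for $0\leq j\leq r$, with the following property. Let $\V_j$ be the $K^q$-span of $G_0,\dots,G_j$, with $\V_{-1}=0$. Then for every $j$ and every $x\in C$, there is an element
\[
G_{j,x}\in\gamma_{j,x}^qG_j+\V_{j-1}\qquad\text{with}\qquad\ord_xG_{j,x}=o_j(x).
\]
\end{prop}

\begin{proof}
Take $G_0=u_0^p$, and suppose $G_0,\dots,G_{j-1}$ have been found. We show by descending induction on $l$ that there is $G\in u_j^pf^j+\U_{j-1}$ such that, for every $x$, the set
\[
\gamma_{j,x}^qG+\V_{j-1}+\U_l
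\]
contains an element $y_x$ of order $o_j(x)$ at $x$. For $l=j-1$ this is \eqref{local}, and for $l=-1$ it gives $G_j$.

Suppose it holds for some $l\geq0$, and write
\[
y_x\in\gamma_{j,x}^q(G+\beta_x^pG_l)+\V_{j-1}+\U_{l-1},\qquad\beta_x\in K.
\]
The $k$-spans of $G_0,\dots,G_{j-1}$ and of $G_0,\dots,G_{j-1},G$ are separable, hence unramified almost everywhere. We may therefore take $\beta_x=0$ for almost all $x$. By Lemma \ref{frob} and the description of $H^1$ by repartitions, we can write
\[
\beta_x=\beta+c_x^{q'}+\delta_x(\gamma_{l,x}/\gamma_{j,x})^{q'},\qquad\ord_x\delta_x\geq-\Delta_{lj}(x),
\]
with $\beta,c_x,\delta_x\in K$ and $\beta$ independent of $x$. For $x\notin\{P_0,T,T'\}$, we absorb the constant term of $\delta_x$ into $c_x$, so that $\ord_x\delta_x\geq1$.

By \eqref{higher}, the element $y_x-\delta_x^pG_{l,x}$ still has order $o_j(x)$. Since $(\gamma_{j,x}c_x)^qG_l\in\V_{j-1}$, this element lies in
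\[
\gamma_{j,x}^q(G+\beta^pG_l)+\V_{j-1}+\U_{l-1}.
\]
Replacing $G$ by $G+\beta^pG_l$ completes the induction.
\end{proof}

For almost all $x$, we may and do take $G_{j,x}$ in the $k$-span of $G_0,\dots,G_j$. The purpose of the points $T,T'$ is to obtain the following independence statement.

\begin{lem}\label{indep}
The monomials of degree at most $B$ in $G_0,\dots,G_r$ are linearly independent over $K^q$.
\end{lem}

\begin{proof}
We may replace the $G_j$ by the $G_{j,T}$, which form another $K^q$-basis of $\V_r$. By \eqref{sparse}, distinct monomials of degree at most $B$ in these have distinct orders at $T$. The orders lie in $[0,q)$, so they are distinct modulo $q$.
\end{proof}

\section{Brill-Noether Theory}

We now prove Theorem \ref{exist}. We treat the case $r=p$ first, since it needs only Lemma \ref{exact}.

\begin{proof}[Proof of Theorem \ref{exist}, $r=p$ case]
By \cite[Thm.\ 1.1]{os3}, the curve $C_p$ has a pencil of degree $\lceil g/2\rceil+1$, which for $g$ odd may be required to have vanishing at least $(0,2)$ at a general point $P_*$. If this pencil is inseparable, we replace it by its separable part, which has at most half the degree, and drop the condition at $P_*$. We obtain a separable pencil $S\subset H^0(C_p,M)$ of degree $s$ with
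\[
2s-2-g-\varepsilon\leq0,
\]
where $\varepsilon=1$ if the condition at $P_*$ is imposed, and $\varepsilon=0$ otherwise.

Apply Lemma \ref{exact} with $a=s+2\sigma$, for $\sigma\gg0$, to obtain $P$, $A$ and $Q$. Choose a square root of $A^{-1}\otimes M^{-1}$, and a general divisor $\Sigma$ in its complete linear system. Thus $A^{-1}=M(2\Sigma)$ and $\deg\Sigma=\sigma$. Because $(P,A)$ is general, the points of $P_*+P+\Sigma$ are general, and $\Sigma$ is disjoint from $Q$.

Put $L=(F^*M)(Q+(2p-1)\Sigma)$. Let $\mathcal A\subset F_*L$ consist of the sections whose derivative, for the canonical connection on $F^*M$, vanishes along $P$. Differentiation gives an exact sequence
\[
0\to M(\Sigma)\to\mathcal A\to\B(P,Q)\otimes A^{-1}\to0
\]
on $C_p$. The last bundle is trivial and $H^1(M(\Sigma))=0$, so a basis of its sections lifts to $\varphi_1,\dots,\varphi_{p-1}\in H^0(\mathcal A)$. Set
\[
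V=F^*S\oplus\langle\varphi_1,\dots,\varphi_{p-1}\rangle\subset H^0(L).
\]
At a general point, $F^*S$ has orders $0,p$, and the span of the $d\varphi_j$ has orders $0,\dots,p-2$. So $V$ is a separable series with $r=p$.

At a point of $P$, no section of $V$ vanishes to order exactly one, so the vanishing sequence is at least $(0,2,\dots,p+1)$. The sections of $F^*S$ show that it is at least $(0,\dots,p-2,2p-1,3p-1)$ at each point of $\Sigma$, and at least $(0,\dots,p-1,2p)$ at $P_*$ if $\varepsilon=1$. These conditions have weights $p$, $3p-1$ and $p$. We have
\[
d=ps+\nu+(2p-1)\sigma,\qquad b=\nu+(p-1)(g-1+s+2\sigma),\qquad\nu=(p-1)^2g,
\]
and therefore
\begin{align*}
\rho&=(p+1)(d-p)-pg-pb-(3p-1)\sigma-p\varepsilon\\
&=p(2s-2-g-\varepsilon)-(p-1)g\leq-(p-1)g.\qedhere
\end{align*}
\end{proof}

For the other case we keep the notation of Section \ref{s-descent}, and put $h=\lfloor N/2\rfloor\geq36$ and $m=8gN$.

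\begin{proof}[Proof of Theorem \ref{exist}, $r<p/2$ case]
Let $E$ be the vector bundle on $C_q$ with generic fiber $\V_r$ whose stalk at $x$ has basis $G_{0,x},\dots,G_{r,x}$. Let $E_{j+1}$ be the subbundle with generic fiber $\V_j$. Then $E_{j+1}/E_j\cong\O(-Y_j)$ has degree $0$, so Lemma \ref{hecke} applies to $E$.

We first construct a large family of embeddings of $E$ in $K$. Consider the $K^p$-linear maps $\xi:\U_r\to\U_{h-3}$ which vanish on $\U_{h-1}$. For each $x$, write
\[
\xi(G_{j,x})=\sum_{l=0}^{h-3}\beta_{lj}^pG_{l,x}\qquad(h\leq j\leq r).
\]
The conditions $\ord_x\beta_{lj}\geq-\Delta_{lj}(x)$ define a vector bundle $\X$ on $C_p$.

If $\xi\in H^0(\X)$, then for every $x$ the lattice $(1+\xi)E_x$ again has a basis with orders $o_0(x),\dots,o_r(x)$. At $P_0$, $T$ and $T'$, the elements $(1+\xi)G_{j,x}$ form such a basis, by \eqref{higher}. At any other point the $\beta_{lj}$ are regular. Since $1+\xi$ fixes $G_{l,x}$ for $l<h$, we can remove their constant terms by a change of basis, and \eqref{higher} applies again.

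Let $\X^j\subset\X$ consist of the maps vanishing on $\U_{j-1}$, so that $\X^h=\X$ and $\X^{r+1}=0$. The quotient $\X^j/\X^{j+1}$ is a successive extension of line bundles of degrees $(j-l)g-2$, for $0\leq l\leq h-3$. These degrees exceed $2g-2$, so none of the bundles involved has $H^1$. Hence, for $h\leq j\leq r$, the space of functions $\{\xi(G_j):\xi\in H^0(\X^j)\}$ has dimension
\[
\sum_{l=0}^{h-3}\bigl((j-l-1)g-1\bigr)\geq\frac{(h-1)(h-2)}{2}\,g\geq8(2h+1)g\geq m.
\]
The middle inequality is where we use $h\geq36$. Now choose general points $x_1,\dots,x_m\in C$. They impose independent conditions on each of these spaces. Treating $j=h,\dots,r$ in turn, we see that the values $\xi(G_j)(x_i)$, for $j\geq h$, can be prescribed arbitrarily. In other words, as $\xi$ varies, the functionals
\[
\lambda_i(y)=\bigl((1+\xi)y\bigr)(x_i)
\]
on $E|_{x_i}$ run through all possible extensions of the functionals $\mu_i(y)=y(x_i)$ on $E_h|_{x_i}$.

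Next we check that the $\mu_i$ are general in the sense of Lemma \ref{hecke}. Their coordinates are $G_0(x_i),\dots,G_{h-1}(x_i)$. Products of bases of $K$ over $K^q$, one from each factor, form a basis of $k(C^m)$ over $k(C_q^m)$. So by Lemma \ref{indep}, the monomials of degree at most $B$ in the functions $G_l(x_i)$ on $C^m$ are linearly independent over $k(C_q^m)$. The polynomial of Lemma \ref{hecke} therefore gives a non-zero function on $C^m$, which does not vanish at our general point.

We can thus choose $\xi$ so that $E(\lambda)\cong A^{\oplus N}$. Trivialize $A$ at the generic point, and put
\[
V=(1+\xi)\,H^0\bigl(C_q,E(\lambda)\otimes A^{-1}\bigr)\subset K.
\]
This is a $k$-vector space of dimension $N$. At each $x$, after multiplication by a common $q$th power, a basis of $V$ is a basis of the lattice $(1+\xi)E(\lambda)_x$. That lattice has a basis with orders $o_0(x),\dots,o_r(x)$ if $x$ is not one of the $x_i$, and with orders $1,\dots,r,q$ if it is. In either case the orders differ by less than $q$, so they can be read off modulo the maximal ideal of $\O_{C_q,x}$. They are therefore the orders of $V$ at $x$, up to a common translation.

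It follows that $V$ defines a separable series, whose vanishing orders at every point are distinct modulo $p$. It is ramified only at $P_0$, $T$, $T'$, the $x_i$ and the points of $R$. Apart from $2g$ points of $R$, these are independent general points, and we impose at each of them the vanishing sequence of $V$. Each of the remaining $2g$ points has vanishing sequence $(0,2,\dots,2r)$, of weight $r(r+1)/2$. The sum of all the weights is the degree of the Wronskian, so
\[
\rho=(r+1)(d-r)-rg-\bigl((r+1)d+r(r+1)(g-1)-r(r+1)g\bigr)=-rg.\qedhere
\]
\end{proof}

\begin{rem}
The last proof works because the space of parameters $\xi$ has dimension of order $gr^3$, while trivializing $E(\lambda)$ imposes only $g(r^2+2r)$ conditions. We have not tried to optimize the number $71$. Our results do not decide whether $G^{\sep}$ can be non-empty with $\rho<0$ for values $r\geq2$ other than those of Theorem \ref{exist}, for instance for $r=2$ in odd characteristic. Nor do they determine how few marked points are needed.
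\end{rem}

\section{Wild Ramification}

We end by bounding all families with a fixed Wronskian.

\begin{proof}[Proof of Theorem \ref{wild}]
If $(L,V)$ has Wronskian divisor $R$, then $R$ determines $L^{r+1}$. This leaves finitely many choices of $L$, and we fix one. A separable series gives a trivial subsheaf $\Lambda=V\otimes\O_{C_p}\subset F_*L$, from which we recover $V=H^0(\Lambda)$.

Any subsheaf $\Lambda\subset F_*L$ of rank $r+1$ has a Wronskian divisor $W(\Lambda)$ on $C$, defined using local bases. The subsheaves of degree $0$ with $W(\Lambda)=R$ form a closed subscheme $S$ of a Quot scheme, so $S$ is projective. Fix a coordinate and a trivialization of $L$ on an open subset of $C$ disjoint from $R$. The generic fiber of $\Lambda$ is the solution space of a unique monic differential operator of order $r+1$, given by a ratio of Wronskians. The values of its coefficients at any point of our open set are regular functions on $S$, and so are constant on connected components. Hence only finitely many saturations $E\subset F_*L$ of the sheaves $\Lambda$ occur.

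If $\Lambda\subset E$ has colength $m_P$ at $P$, then
\[
R=W(E)+p\sum_Pm_PP,
\]
so $m_P\leq\lfloor\delta_P/p\rfloor$. The submodules of colength $m_P$ in a free module of rank $r+1$ over $\O_{C_p,P}$ form an irreducible variety of dimension $rm_P$. This gives the upper bound.

Now let $C=\P^1$ and $r=1$, and suppose $V$ has no base points. At each point, $E$ has a basis with orders $0$ and $e$ for some $0<e<p$. So $W(E)$ has all multiplicities less than $p$, and $m_P=\lfloor\delta_P/p\rfloor$. Among subsheaves of $E$ with these colengths, triviality is an open condition because the curve is $\P^1$, and the absence of base points is also open. The maps with saturation $E$ thus form a non-empty open subset of an irreducible variety of dimension $\sum_P\lfloor\delta_P/p\rfloor$.
\end{proof}

\begin{ex}
The closing remark of \cite{os1} considers maps of degree $15$ in characteristic $5$, simply ramified at six points and ramified to order $5$ at infinity. Their different at infinity is $22$, so they move in families of dimension $4$. The index at infinity remains $5$ nearby, since it cannot increase and must stay divisible by $5$. This explains the observation made there that the dimension does not depend on which tame map they reduce to.
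\end{ex}

\end{document}
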